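\documentclass[a4paper,11pt]{llncs}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,cite}
\usepackage{fullpage}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\mainmatter
\title{The Clique Number of Random Intersection Graphs and a Sharp Single Label Clique Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the random intersection graph $G_{n,m,p}$, each of $n$ vertices picks each of $m=n^{\alpha}$ labels with probability $p$, and vertices with a common label are adjacent. The Single Label Clique Theorem of Nikoletseas, Raptopoulos and Spirakis says that, for $\alpha<1$ and $mp^2=O(1)$, the maximum clique is formed by one label with high probability.

We find the sharp threshold for this property. For every $\alpha<2$ and every fixed $\epsilon>0$, it holds whenever $mp^2\le\lambda^*-\epsilon$ and fails, trivial cases aside, whenever $mp^2\ge\lambda^*+\epsilon$, where
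\[
\textstyle\lambda^*=(1-\frac\alpha2)\ln n-\frac12\ln\ln n+\frac12\ln(1-\frac\alpha2)-\ln\max\{1,\alpha\}.
\]
We also determine the clique number asymptotically for every $\alpha>0$, throughout the range of $p$ in which it tends to infinity. It is the larger of the size of the largest label and the clique number of the Erd\H{o}s--R\'enyi graph of the same density. Finally, we show that for $\alpha<2$ the labels can be recovered from the graph until $mp^2$ comes within an additive constant of $\lambda^*$.
\end{abstract}

\section{Introduction}

The \emph{clique number} $\omega(G)$ of a graph $G$ is the largest size of a set of pairwise adjacent vertices. It is hard to compute \cite{K72} and even to approximate \cite{H99}, which is one reason to study it on random inputs. For the Erd\H{o}s--R\'enyi graph $G_{n,q}$ its asymptotic value is classical (see \cite{JLR}). Less is known for the random intersection graph $G_{n,m,p}$ of \cite{KSS99}. Here every vertex picks each of $m=n^\alpha$ labels with probability $p$, and two vertices are joined when they share a label. Each label produces a clique of about $np$ vertices, and the question is whether several labels together can produce a larger one.

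Nikoletseas, Raptopoulos and Spirakis \cite{NRS} showed that with high probability (whp) they cannot, provided $\alpha<1$ and $mp^2=O(1)$. Their Single Label Clique Theorem also says that in this range every clique of size $\sim np$ comes from one label. G\"obel, Ruff and Schiller \cite{GRS25}, in a study of recovery algorithms at edge densities bounded away from $1$, extended the theorem to cliques of size $(1-\epsilon)np$ and to a noisy model. They also covered $\alpha<2$, when $np\ge n^{\Omega(1)}$ and $mp^2\le\frac12-\epsilon$. Sparse random intersection graphs were treated by Bloznelis and Kurauskas \cite{BK17}.

A parallel line of work, begun by Balogh, Bohman and Mubayi \cite{BBM09}, concerns the Erd\H{o}s--Ko--Rado property of random uniform hypergraphs. This is the same question with all label sets of one size, and we describe the results with $mp$ standing for that size. Hamm and Kahn \cite{HK} settled the question for $mp^2<c\ln m$ with $c<\frac14$, and expected their criterion to remain valid for $c<\frac12$. They conjectured that in general there are only two obstructions. These are ``generic'' cliques, like those of $G_{n,q}$, and Hilton--Milner cliques, which consist of one vertex and its neighbors within a label. Writing $\theta$ for the probability of a non-edge, Gauy, H\`an and Oliveira \cite{GHO17} proved that the clique number is $\sim np$ when $np\theta$ is much larger than $\ln^2(1/p)$. They also gave bounds up to constant factors in part of the remaining range.

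\subsection{Our Contribution}

Our main result locates the point at which the maximum clique of $G_{n,m,p}$ stops being formed by a single label. For $0<\alpha<2$ let
\begin{equation}\label{eq:star}
\lambda^*=\Big(1-\frac\alpha2\Big)\ln n-\frac12\ln\ln n+\frac12\ln\Big(1-\frac\alpha2\Big)-\ln\max\{1,\alpha\}.
\end{equation}
If $mp^2\le\lambda^*-\epsilon$, then whp every maximum clique is formed by a single label (Theorem \ref{thm:main}). No lower bound on $p$ is needed. If $mp^2\ge\lambda^*+\epsilon$, then whp none is, unless $p$ is so close to $1$ that a label may be chosen by all vertices (Theorem \ref{thm:sharp}). Equivalently, the transition takes place at
\[
np\,e^{-mp^2}\sim\max\{\ln n,\ln m\}.
\]
The property therefore survives until the edge density is $1-n^{-1+\alpha/2+o(1)}$. The same two theorems cover $\alpha\ge2$ whenever the clique number tends to infinity. For $\alpha=2$ the transition is at $mp^2=(\ln n)^{-2+o(1)}$, and for $\alpha>2$ the property fails.

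The terms $\ln n$ and $\ln m$ come from Hilton--Milner cliques and generic cliques respectively. Thus the threshold in $G_{n,m,p}$ is the one predicted by the picture of Hamm and Kahn. The range of their theorem reaches the analogue of $\lambda^*$ only for $\alpha>\frac43$. We do not claim their conjecture itself, which concerns the uniform model and is finer inside the critical window.

Our second result (Theorem \ref{thm:omega}) gives the clique number on both sides of the threshold. Let $\Delta$ be the size of the largest label and $q$ the edge probability. For every $\alpha>0$, and throughout the range of $p$ in which the clique number tends to infinity, whp
\[
\omega(G_{n,m,p})\sim\max\{\Delta,\ \omega(G_{n,q})\}.
\]
We also sharpen the statement about cliques that are large but not maximum. For $\alpha<2$, $np\to\infty$ and $mp^2=O(1)$, every clique of size at least $(q+\epsilon)np$ is formed by a single label, and the constant $q$ is best possible (Theorem \ref{thm:large}). Finally, we extend the range in which the graph determines its labels (Theorem \ref{thm:rec}).

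For the upper bounds we expose the label sets of a prospective clique one at a time and follow the family of sets that meet all those seen so far. The idea of a shrinking family goes back to Kleitman and Winston \cite{KW82}. It is combined in \cite{GHO17} with the smallest eigenvalue of the Kneser graph, which controls the family only while its measure exceeds $p$. We set a few labels aside, so that the next eigenvalue takes over, and follow the family down to measure $p^2$. This gives the exact constant. For the lower bounds we couple $G_{n,m,p}$ with $G_{n,q}$ on almost all vertices.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation and collects standard estimates. In Section \ref{sec:close} we prove that a large clique lies almost entirely within one label, and in Section \ref{sec:single} we deduce the exact statement. Section \ref{sec:omega} determines the clique number and shows that the threshold is sharp. Section \ref{sec:rec} treats label reconstruction, and Section \ref{sec:conc} lists open questions.

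\section{Definitions and Preliminaries}\label{sec:prelim}

\begin{definition}[Random Intersection Graph \cite{KSS99}]
Let $V$ be a set of $n$ vertices and $\cM$ a set of $m$ labels. Every $v\in V$ receives a set $S_v\subseteq\cM$, where the $nm$ events $i\in S_v$ are independent and have probability $p$. In $G=G_{n,m,p}$, distinct vertices $u,v$ are adjacent when $S_u\cap S_v\ne\emptyset$.
\end{definition}

Put $L_i=\{v:i\in S_v\}$ and $\Delta=\max_i|L_i|$. A clique is \emph{formed by a single label} if it is contained in some $L_i$ or has only one vertex.

\subsection{Notation}

Throughout, $m=n^\alpha$ (rounded to an integer) with $\alpha>0$ fixed, and
\[
\lambda=mp^2,\qquad\theta=(1-p^2)^m,\qquad q=1-\theta,\qquad D=np\theta .
\]
Thus a vertex outside $L_i$ has about $D$ non-neighbors in $L_i$. A quantity is \emph{negligible} if it is $O(n^{-C})$ for every $C$. When splitting into cases we pass to subsequences without comment.

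If $\lambda>3\ln n$, then $n^2\theta\to0$, so $G$ and $G_{n,q}$ are whp complete. This case occurs only in Theorems \ref{thm:omega} and \ref{thm:sharp}. \emph{Everywhere else we assume $\lambda\le3\ln n$}, so that $p\le n^{-\alpha/2+o(1)}$ and $\theta\sim e^{-\lambda}$. In particular $D\sim n^{1-\alpha/2}\sqrt\lambda\,e^{-\lambda}$. The last expression decreases for $\lambda\ge1$, and for $\alpha<2$ and fixed $c$,
\begin{equation}\label{eq:D}
\lambda=\lambda^*+c\quad\Longrightarrow\quad D\sim e^{-c}\max\{1,\alpha\}\ln n .
\end{equation}

\subsection{Concentration}

\begin{lemma}\label{lem:conc}
The following hold.
\begin{description}
\item[A.] Let $\cE$ be the event that, for all vertices $u\neq v$ and labels $i\neq j$,
\[
\big||S_v|-mp\big|\le p^{-1/2}\ln^2n,\qquad|S_u\cap S_v|\le\ln^2n,\qquad|L_i\cap L_j|\le\ln^2n+\frac{np}{\ln^9n},
\]
and, if $np\ge\ln^{12}n$, also $||L_i|-np|\le np/\ln n$. Then $\cE$ fails with negligible probability.
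\item[B.] For fixed $j$, whp $\Delta\ge j$ if $m(np)^j\to\infty$, and whp $\Delta<j$ if $m(np)^j\to0$.
\item[C.] If $\alpha=2$ and $\lambda\ge n^{-o(1)}$, then whp $\Delta\sim k_0:=2\ln n/\ln(\lambda^{-1/2}\ln n)$.
\item[D.] Let $np\ge n^{-o(1)}$ and fix $K,c>0$. Suppose the events $\mathcal B_i$ satisfy $\Pr(\mathcal B_i\mid L_i)=O(n^{-c})$ uniformly. Then whp $\mathcal B_i$ holds for no label $i$ with $|L_i|\ge\Delta-K$.
\end{description}
\end{lemma}
\begin{proof}
Part A consists of Chernoff bounds. The sizes $|L_i|$ are independent copies of $X\sim\mathrm{Bin}(n,p)$, and B follows from $\Pr(X\ge j)=\Theta(\min\{1,(np)^j\})$.

In C we have $np=\sqrt\lambda$, $k_0\to\infty$ and $k_0=o(\ln n)$. For $j=\Theta(k_0)$, the bounds $(np/j)^j(1-p)^n\le\Pr(X\ge j)\le(enp/j)^j$ give $\Pr(X\ge j)=n^{-2j/k_0+o(1)}$, which suffices.

For D, let $b$ be the largest integer with $m\Pr(X\ge b)\ge\ln n$. Then whp $\Delta\ge b$, and $b=O(np+\ln n)$. Comparing consecutive binomial probabilities, for $1\le j\le b+1$ we get
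\[
\Pr(X\ge j-1)\le\Big(1+\frac{2j}{np}\Big)\Pr(X\ge j)\le n^{o(1)}\Pr(X\ge j).
\]
Hence $m\Pr(X\ge b-K)\le n^{o(1)}$. The expected number of labels with $|L_i|\ge b-K$ for which $\mathcal B_i$ holds is therefore $o(1)$. \qed
\end{proof}

We shall often condition on a few labels and work with the rest. A \emph{ground set} is a set $M\subseteq\cM$ that omits at most $\ln^5n$ labels. Given $M$, let $\mu$ be the law of $S_v\cap M$. For $x\subseteq M$, let $x^\perp$ be the family of subsets of $M$ disjoint from $x$. Call $x$ \emph{typical} if $||x|-mp|\le2p^{-1/2}\ln^2n$, and let $\cT$ be the family of typical sets. On $\cE$, every $S_v\cap M$ is typical for every ground set $M$. In particular $1-\mu(\cT)$ is negligible. For $x\in\cT$,
\begin{equation}\label{eq:thetax}
\theta_x:=\mu(x^\perp)=(1-p)^{|x|}=\theta\big(1+O(\sqrt p\,\ln^2n)\big).
\end{equation}
All estimates below are uniform in the ground set.

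\section{Large Cliques are Close to a Single Label}\label{sec:close}

We first show that a random set is usually disjoint from about a $\theta$ fraction of a given family. Call a family $A$ \emph{spread} if $\mu\{y\in A:i\in y\}\le\mu(A)/\ln^2n$ for every label $i$.

\begin{lemma}\label{lem:mix}
Fix $\epsilon\in(0,1)$ and let $A\subseteq\cT$.
\begin{description}
\item[A.] $\mu\{x\in\cT:\mu(A\cap x^\perp)>2\theta(\mu(A)+\epsilon)\}=O(p^2\mu(A))$.
\item[B.] If $A$ is spread and $\mu(A)\ge n^{-2}$, then
\[
\mu\{x\in\cT:\mu(A\cap x^\perp)<(1-\epsilon)\theta\mu(A)\}=O\big(p^4/\mu(A)+n^{-2}\big).
\]
\end{description}
\end{lemma}
\begin{proof}
We diagonalize the disjointness operator in a product basis, as in Friedgut \cite{F08}. Let $\pi$ be the product measure on subsets of $M$ with parameter $r=p/(1+p)$. By (\ref{eq:thetax}), $\pi(x)/\mu(x)=\theta_x/(1-p^2)^{|M|}=1+o(1)$ uniformly on $\cT$. Define
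\[
Tf(x)=\E_{y\sim\mu}[f(y)\mid y\cap x=\emptyset],\qquad\text{so that}\qquad\mu(A\cap x^\perp)=\theta_x\,T1_A(x).
\]
Identify sets with their indicator vectors. The functions $\chi_S(y)=\prod_{i\in S}(y_i-r)$ form an orthogonal basis of $L^2(\pi)$. Since $p(1-x_i)-r=-p(x_i-r)$, we have $T\chi_S=(-p)^{|S|}\chi_S$. Under $\pi$, the function $T1_A$ therefore has mean $\pi(A)$ and variance at most $p^2\pi(A)$. Chebyshev's inequality gives A.

For B, let $f=1_A/\pi(A)$ and $\nu_i=\pi(i\in y\mid y\in A)\le2/\ln^2n$. Expanding $f$ in the basis gives
\[
Tf(x)=1-(1+p)^2\sum_i(\nu_i-r)(x_i-r)+R(x),\qquad\E_\pi R^2\le p^4\,\E_\pi f^2=\frac{p^4}{\pi(A)} .
\]
If $y,y'$ are independent with law $\pi(\cdot\mid A)$, then by Jensen's inequality
\[
\sum_i\nu_i^2=\E|y\cap y'|\le\ln\E e^{|y\cap y'|}\le\ln\frac{(1+(e-1)r^2)^m}{\pi(A)^2}=O(\ln n).
\]
So under $\pi$ the linear part of $Tf$ is a sum of independent centered terms of size $O(\ln^{-2}n)$, with total variance $O(p\ln n)$. By Bernstein's inequality, its absolute value exceeds $\epsilon/4$ with probability $e^{-\Omega(\ln^2n)}$. Also $\pi(|R|>\epsilon/4)=O(p^4/\pi(A))$. For all other $x$ we have $Tf(x)\ge1-\epsilon/2$. If such an $x$ is typical, then $\mu(A\cap x^\perp)=\theta_x\pi(A)Tf(x)\ge(1-\epsilon)\theta\mu(A)$. \qed
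\end{proof}

In the next two lemmas $\epsilon\in(0,1)$ is fixed and $t$ is an integer such that
\begin{equation}\label{eq:t}
t\ge\max\{\epsilon np,\ \ln^{11}n\},\qquad\ell:=\ln(n/t)\to\infty,\qquad\theta t\ge(2+\epsilon)\ell .
\end{equation}
A sequence of sets is \emph{scattered} if all of them are typical and no label lies in more than $t/\ln^4n$ of them.

\begin{lemma}\label{lem:seq}
Assume (\ref{eq:t}) and fix $\eta\in(0,\frac14)$. Let $x_1,x_2,\dots$ be independent with law $\mu$.
\begin{description}
\item[A.] Let $0\le s\le(1-\eta)t$. The probability that $x_1,\dots,x_t$ is scattered, and that $x_j\cap x_k\ne\emptyset$ whenever $j<k$ and $s<k\le t$, is at most $\exp(-(t-s)\ell-\Omega(t\ell))$.
\item[B.] Let $s=\lceil\eta t\rceil$. The probability that $x_1,\dots,x_{2s}$ is scattered, and that $x_j\cap x_k\ne\emptyset$ whenever $j\le s<k\le2s$, is at most $\exp(-\Omega(t\ell))$.
\end{description}
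\end{lemma}
\begin{proof}
Put $\rho=2+\epsilon/2$, $\kappa=\rho\ell/t$ and $\phi(g)=\min\{\kappa g,2\ell\}$. By (\ref{eq:t}), $\kappa\le(1-\epsilon/6)\theta$ and $p\le e^{-\ell}/\epsilon$.

To \emph{clean} a family, repeat the following as long as it has measure above $e^{-2\ell}$ and is not spread: take the first label that violates the definition, call it \emph{discarded}, and delete all members containing it. Let $A_0$ be obtained by cleaning $\cT$, and $A_k$ by cleaning $A_{k-1}\setminus x_k^\perp$. Discarding a label multiplies the measure by at most $1-\ln^{-2}n$. Hence at most $2\ell\ln^2n+1\le3\ln^3n$ labels are discarded in the whole process. A typical set that meets $x_1,\dots,x_k$ and contains no discarded label belongs to $A_k$.

Call step $k$ \emph{bad} if $x_k\in\cT$, $\mu(A_{k-1})>e^{-2\ell}$ and $\mu(A_{k-1}\cap x_k^\perp)<\kappa\mu(A_{k-1})$. By Lemma \ref{lem:mix}B, given the past, a step is bad with probability $O(p^4e^{2\ell}+n^{-2})=O(e^{-2\ell})$. If $x_1,\dots,x_k$ are typical and $g$ of the first $k$ steps are not bad, then $\mu(A_k)\le e^{-\phi(g)}$.

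Suppose the event in A or B occurs. Let $I$ be the set of bad steps, and let $I'$ be the set of $k$ for which $x_k$ contains a discarded label. Since the sequence is scattered, $|I'|\le3t/\ln n$. Fix one of the at most $4^t$ possible pairs $(I,I')$ and put $g_k=|\{1,\dots,k\}\setminus I|$. For every $k$ the following must hold:
\begin{itemize}
\item $x_k$ is typical, and step $k$ is bad exactly when $k\in I$;
\item if $k>s$ and $k\notin I\cup I'$, then $x_k\in A_{k-1}$ in case A, and $x_k\in A_s$ in case B.
\end{itemize}
These requirements depend only on $x_1,\dots,x_k$. Given that the earlier ones were met, their probability is $O(e^{-2\ell})$ if $k\in I$. If $k>s$ and $k\notin I\cup I'$, it is at most $e^{-\phi(g_{k-1})}$ in case A and $e^{-\phi(g_s)}$ in case B. The indices in $I'$ affect the product of these bounds by a factor at most $e^{2\ell|I'|}=e^{o(t\ell)}$. So the product is at most $e^{-\Sigma+o(t\ell)}$, with $\Sigma$ as follows.

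In case A we have $|I|=t-g_t$. Since $\phi$ is nondecreasing and at most $2\ell$,
\[
\Sigma=2\ell(t-g_t)+\sum_{g=g_s}^{g_t-1}\phi(g)\ \ge\ \sum_{g=s}^{t-1}\phi(g)\ \ge\ \frac{t-s}{t}\sum_{g=0}^{t-1}\phi(g)=(t-s)\ell\Big(2-\frac2\rho-o(1)\Big),
\]
and $2-2/\rho>1$. In case B we have $\Sigma\ge2\ell(s-g_s)+s\phi(g_s)$. The first term is $\Omega(t\ell)$ if $g_s\le s/2$, and the second is $\Omega(t\ell)$ otherwise. Summing over $(I,I')$ costs a factor $4^t=e^{o(t\ell)}$. \qed
\end{proof}

\begin{lemma}\label{lem:stab}
Assume (\ref{eq:t}). Then whp every clique of size $t$ has at least $(1-\epsilon)t$ vertices in some $L_i$.
\end{lemma}
\begin{proof}
We work on $\cE$, so any two labels share $O(t/\ln^9n)$ vertices. Let $\eta=\epsilon/5$ and $h=\lceil2\ln^4n\rceil$. For a clique $Q$ of size $t$, let $H$ be the set of labels chosen by more than $t/\ln^4n$ vertices of $Q$. Then $|H|<h$, since $h$ such labels would cover at least $2t-O(h^2t/\ln^9n)>t$ vertices of $Q$. It follows that only $o(t)$ vertices have two or more labels in $H$. Moreover $M=\cM\setminus H$ is a ground set, and the sets $S_v\cap M$, $v\in Q$, are scattered.

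There are at most $(m+1)^h=e^{o(t)}$ candidates for $H$. For a fixed candidate, a vertex has a label in $H$ with probability at most $hp=p^{1-o(1)}\le e^{-\ell+o(\ell)}$, independently of its labels in $M$.

Suppose that exactly $s\le(1-\eta)t$ vertices of $Q$ have a label in $H$, and list these first. Every edge at one of the other vertices is due to a label in $M$. By Lemma \ref{lem:seq}A, such a clique exists with probability at most
\[
e^{o(t)}\sum_{s\le(1-\eta)t}\binom nt\binom ts\,e^{-s\ell+o(t\ell)}\,e^{-(t-s)\ell-\Omega(t\ell)}=o(1),
\]
because $\binom nt\le e^{t\ell+t}$. We may therefore assume that all but at most $2\eta t$ vertices of $Q$ have exactly one label in $H$. Divide these vertices into classes according to that label.

Suppose every class has fewer than $(1-\epsilon)t$ vertices. Then the classes can be split into two groups with at least $\eta t$ vertices each. Indeed, if some class has at least $\eta t$ vertices, it can serve as one group; otherwise we collect classes until their total first reaches $\eta t$. Choose $s=\lceil\eta t\rceil$ vertices from each group. Every edge between the two chosen sets is due to a label in $M$. By Lemma \ref{lem:seq}B, such a configuration exists with probability at most
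\[
e^{o(t)}\binom ns^2e^{-2s\ell+o(t\ell)}e^{-\Omega(t\ell)}=o(1),
\]
because $\binom ns\le e^{s\ell+O(t)}$. \qed
\end{proof}

For $\alpha\ge2$ the relevant cliques may be too small for (\ref{eq:t}). We handle these by counting clique covers, in the manner of \cite{KSS99}.

\begin{lemma}\label{lem:small}
Let $\alpha\ge2$ and $\lambda\ge n^{-o(1)}$, and fix $\epsilon\in(0,1)$. If $t\le\ln^{11}n$ and $t\ln(1/q)\ge(2+\epsilon)\ln n$, then whp every clique of size $t$ has at least $(1-\epsilon)t$ vertices in some $L_i$.
\end{lemma}
\begin{proof}
The assumptions force $t\to\infty$. Fix a $t$-set $Q$ and suppose it is a clique that violates the conclusion. Let $\cC$ be the family of distinct sets $Q\cap L_i$ of size at least $3$, and let $u$ be the number of pairs in $Q$ not covered by $\cC$. The members of $\cC$ and the uncovered pairs are all contained in different labels. By the van den Berg--Kesten inequality \cite{BK85}, the probability that increasing events occur on disjoint sets of independent coordinates is at most the product of their probabilities. So a given $\cC$ arises with probability at most $q^u\prod_{B\in\cC}mp^{|B|}$. Here $q\le n^{-(2+\epsilon)/t}$ and $mp^{|B|}=\lambda p^{|B|-2}\le n^{-(1-o(1))(|B|-2)}$.

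We claim that
\[
W:=\sum_{B\in\cC}(|B|-2)+\frac{(2+\epsilon)u}{t}\ \ge\ \Big(1+\frac\epsilon3\Big)t .
\]
Distribute $W$ so that a vertex receives $1-2/|B|$ from each $B\in\cC$ containing it, and $(1+\epsilon/2)/t$ from each uncovered pair containing it. A vertex in four or more members of $\cC$ receives at least $4/3$. Consider a vertex in at most three members, and count those of size above $\sqrt t$. If there are at least two, it receives at least $2-o(1)$. If there is one, the vertex lies in at least $(\epsilon-o(1))t$ uncovered pairs and receives at least $1+\epsilon-o(1)$. If there is none, it receives at least $1+\epsilon/2-o(1)$. This proves the claim.

Put $\delta=\epsilon/20$. The probability of $\cC$ is at most $n^{-(1-2\delta)W}\prod_{B\in\cC}n^{-\delta(|B|-2)}$, and $(1-2\delta)W\ge(1+\epsilon/5)t$. Summing over $Q$ and $\cC$ gives at most
\[
n^{-\epsilon t/5}\exp\Big(\sum_{b\ge3}t^bn^{-\delta(b-2)}\Big)=o(1),
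\]
as required. \qed
\end{proof}

\section{The Single Label Clique Theorem}\label{sec:single}

It remains to rule out gains from exchanging a small part of a label for outside vertices. An \emph{$\eta$-rival} of label $i$ is a clique $Q\ne L_i$ with $|Q|\ge|L_i|$ and $|L_i\setminus Q|\le\eta np$. Every rival has a vertex outside $L_i$.

\begin{lemma}\label{lem:rival}
Fix $\beta>1$ and $0<\gamma<\beta-1$. There are constants $\eta,c>0$ such that, if $np\ge\ln^{12}n$ and $D\ge\beta\ln n$, then for every fixed $K\ge1$, uniformly in $L_i$,
\[
\Pr\big(\cE\text{ holds and $i$ has an $\eta$-rival $Q$ with }|Q\setminus L_i|\ge K\ \big|\ L_i\big)=O\big(n^{-\gamma-c(K-1)}\big).
\]
\end{lemma}
\begin{proof}
Condition on $L_i$. We may assume $||L_i|-np|\le np/\ln n$, as otherwise $\cE$ fails. The sets $S_v\cap M$, where $M=\cM\setminus\{i\}$, are still independent with law $\mu$. Let $\delta>0$ be a small constant, $\tau=\beta\ln n/(np)\le\theta$ and $j_0=\lfloor\delta/\tau\rfloor$, so that $j_0\to\infty$. For $J\subseteq V\setminus L_i$, let $\Gamma(J)$ be the set of vertices of $L_i$ with a non-neighbor in $J$. Call $J$ \emph{cheap} if $|\Gamma(J)|\le\delta^2|J|\ln n$.

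Fix $J$ of size $j$, where $1\le j\le j_0$, and expose its label sets $x_1,\dots,x_j$ in turn. Let $A_k=\cT\cap(x_1^\perp\cup\dots\cup x_k^\perp)$. Call step $k$ \emph{bad} if
\[
x_k\in\cT,\qquad\mu(A_{k-1})\le\tau j,\qquad\mu(A_k)-\mu(A_{k-1})<(1-5\delta)\tau .
\]
For typical $x$ we have $\mu(\cT\cap x^\perp)\sim\theta$. So a bad step has $\mu(A_{k-1}\cap x_k^\perp)>4\delta\theta$, while $\mu(A_{k-1})\le\delta$. The first step is therefore never bad. By Lemma \ref{lem:mix}A, each later step is bad with conditional probability at most $Cp^2\tau j$, where $C=C(\delta)$.

If all $x_k$ are typical and $g$ steps are not bad, then $\mu(A_j)\ge(1-5\delta)\tau g$. Given $x_1,\dots,x_j$, the size of $\Gamma(J)$ dominates $X\sim\mathrm{Bin}(|L_i|,\mu(A_j))$. Markov's inequality applied to $\delta^X$ gives
\[
\Pr(X\le\delta^2j\ln n)\le\delta^{-\delta^2j\ln n}\,e^{-(1-\delta)\E X}\le n^{\delta j-(1-7\delta)\beta g}.
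\]
There are at most $(2en/j)^j$ choices for $J$ and its set of bad steps, and $np^2\tau=\beta p\ln n$. So the probability that $\cE$ holds and a cheap set of size $j$ exists is at most
\begin{equation}\label{eq:cheap}
\max_{1\le g\le j}\big(2eC\beta n^{\delta}p\ln n\big)^{j-g}\big(2e\,n^{1+\delta-(1-7\delta)\beta}\big)^{g}\le n^{-\gamma-c(j-1)},
\end{equation}
where $c=\min\{\gamma,\alpha/4\}$ and $\delta$ is small enough in terms of $\alpha,\beta,\gamma$.

Now take $\eta=\delta^3/(2\beta)$, let $Q$ be an $\eta$-rival, and let $J=Q\setminus L_i$. Since $\Gamma(J)\subseteq L_i\setminus Q$, we have $|\Gamma(J)|\le\min\{|J|,\eta np\}$. If $|J|\le j_0$, then $J$ is cheap. If $|J|>j_0$, then every $j_0$-subset of $J$ is cheap, because $\eta np\le\delta^2j_0\ln n$. Summing (\ref{eq:cheap}) over $K\le j\le j_0$ proves the lemma. \qed
\end{proof}

The next lemma deals with small labels.

\begin{lemma}\label{lem:sparse}
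Let $\alpha<2$ and $np<\ln^{12}n$. There is a constant $K=K(\alpha)$ such that whp all cliques of size at least $K$, and all maximum cliques, are formed by a single label.
\end{lemma}
\begin{proof}
We may assume $np=n^{-c+o(1)}$ with $0\le c<\infty$, since for smaller $p$ there are whp no edges. Fix $t\ge3$. If a $t$-clique $Q$ is not formed by a single label, then the distinct sets $Q\cap L_i$ of size at least $2$ form a family $\cC$ of proper subsets of $Q$ that covers all pairs. There are boundedly many such families on $t$ points. The expected number of copies of a given one is at most
\[
n^t\prod_{B\in\cC}mp^{|B|}=n^{\sum_{v\in Q}(1-W_v)+o(1)},\qquad\text{where}\quad W_v=\sum_{B\ni v}\Big(1+c-\frac{\alpha}{|B|}\Big).
\]
Let $v$ lie in $k$ members of $\cC$. Then $k\ge2$ and $\sum_{B\ni v}(|B|-1)\ge t-1$. In each of the following two cases we show that $W_v>1$, so that whp every $t$-clique is formed by a single label.

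\emph{Case 1: $t>1+2/\sigma^2$, where $\sigma=1-\alpha/2$.} Every term of $W_v$ is at least $\sigma$, so we may assume $k\le1/\sigma$. Then some $B\ni v$ has $|B|\ge\sigma(t-1)$, and $W_v\ge\sigma+1-\frac{2}{\sigma(t-1)}>1$.

\emph{Case 2: $c\ge\alpha/(t+1)$.} As $\alpha<2$, every term of $W_v$ is strictly larger than $1-\frac2{|B|}+\frac2{t+1}$. If $k\ge t-1$, then $W_v>\frac{2k}{t+1}\ge1$. Otherwise we use that $z\mapsto z/(z+2)$ is increasing and subadditive, and that $\sum_{B\ni v}(|B|-2)\ge t-1-k$. This gives
\[
W_v>1-\frac{2}{t+1-k}+\frac{2k}{t+1}\ge1,
\]
since $k(t+1-k)\ge2(t-1)\ge t+1$.

Let $K\ge5$ be an integer covered by Case 1. Whp no two labels share four vertices, as $m^2n^4p^8\to0$. In a clique of size at least $K$, every $K$-subset lies in a label, and two $K$-subsets differing in one vertex must lie in the same label. Hence the whole clique lies in that label.

Finally let $3\le t<K$. Either Case 2 applies, or $m(np)^{t+1}\to\infty$. In the latter case whp $\Delta>t$ by Lemma \ref{lem:conc}B, so no $t$-clique is maximum. Cliques of size at most $2$ are always formed by a single label. \qed
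\end{proof}

We can now prove the main theorem.

\begin{theorem}[Sharp Single Label Clique Theorem]\label{thm:main}
Let $m=n^\alpha$, fix $\epsilon>0$, and suppose that either
\begin{description}
\item[A.] $0<\alpha<2$ and $mp^2\le\lambda^*-\epsilon$, with $\lambda^*$ as in (\ref{eq:star}); or
\item[B.] $\alpha=2$ and $n^{-o(1)}\le mp^2\le(\ln n)^{-2-\epsilon}$.
\end{description}
Then whp every maximum clique of $G_{n,m,p}$ is formed by a single label.
\end{theorem}
\begin{proof}
A. By Lemma \ref{lem:sparse} we may assume $np\ge\ln^{12}n$. There is a constant $\beta>1$ such that
\begin{equation}\label{eq:beta}
D\ge\beta\max\{\ln n,\ 2\ln(1/p)\}.
\end{equation}
For $\lambda\le1$ this holds because $D\ge np/3$. For $\lambda\ge1$ it follows from (\ref{eq:D}) and $2\ln(1/p)\le\ln m$. Take $\eta,c$ from Lemma \ref{lem:rival} with $\gamma=(\beta-1)/2$. If $\zeta\le\eta/3$ is a small enough positive constant, then by (\ref{eq:beta}) the integer $t=\lceil(1-\zeta)np\rceil$ satisfies (\ref{eq:t}) with $\zeta$ in place of $\epsilon$. By Lemma \ref{lem:stab} and $\cE$, whp
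\begin{equation}\label{eq:close}
\text{every clique $Q$ with $|Q|\ge(1-\zeta)np$ has $|L_i\setminus Q|\le3\zeta np$ for some $i$.}
\end{equation}
So a maximum clique $Q$ either equals some $L_i$ or is an $\eta$-rival of some $i$. Choose $K$ with $\gamma+c(K-1)>\alpha$. By Lemma \ref{lem:rival} and a union bound over the labels, whp every rival has fewer than $K$ vertices outside its label. If $Q$ is a rival of $i$, then $|L_i|\ge|Q|-K\ge\Delta-K$. But a given label has a rival, and $\cE$ holds, with conditional probability $O(n^{-\gamma})$. By Lemma \ref{lem:conc}D, whp no label of size at least $\Delta-K$ has one.

B. Write $\lambda=(\ln n)^{-z}$. The number $k_0$ of Lemma \ref{lem:conc}C satisfies
\begin{equation}\label{eq:z}
k_0\ln(1/\lambda)=\frac{4z}{2+z}\ln n .
\end{equation}
As $z\ge2+\epsilon$, there is a constant $\zeta>0$ with $(1-2\zeta)k_0\ln(1/\lambda)\ge(2+2\zeta)\ln n$. Since $q\le\lambda$, Lemma \ref{lem:small} applies with $t=\lceil(1-\zeta)k_0\rceil$ and $\zeta$ in place of $\epsilon$. So whp every maximum clique $Q$ has at least $b=\lceil(1-2\zeta)k_0\rceil$ vertices in some $L_i$.

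Condition on $L_i$, of size at most $2k_0$, and on label sets compatible with $\cE$ for two vertices $v,v'\notin L_i$. Each vertex of $L_i$, independently, is adjacent to $v$ with probability at most $p|S_v|\le2\lambda$. It is adjacent to both $v$ and $v'$ with probability at most $p\ln^2n+4\lambda^2\le5\lambda^2$. As $k_0=o(\ln n)$, the vertex $v$ has $b$ neighbors in $L_i$ with probability at most $4^{k_0}(2\lambda)^b\le n^{-2-\zeta}$. Likewise $v,v'$ have $b$ common neighbors in $L_i$ with probability at most $n^{-4-\zeta}$.

Summing the second bound over the at most $n^4$ triples $(i,v,v')$ shows that whp $|Q\setminus L_i|\le1$, and so $|L_i|\ge\Delta-1$. The first bound and Lemma \ref{lem:conc}D then give $Q\subseteq L_i$. \qed
\end{proof}

When $mp^2$ is bounded, much smaller cliques are already confined to one label.

\begin{theorem}\label{thm:large}
Let $0<\alpha<2$ and $np\to\infty$, and fix $\epsilon\in(0,1)$. If $mp^2=O(1)$, then whp every clique of size at least $(q+\epsilon)np$ is formed by a single label. If $\Omega(1)\le mp^2\le3\ln n$, then whp some clique of size $(q+o(1))np$ is not.
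\end{theorem}
\begin{proof}
By Lemma \ref{lem:sparse} we may assume $np\ge\ln^{12}n$, which is automatic in the second statement. By (\ref{eq:thetax}) and Chernoff bounds, whp for every $i$, every $v\notin L_i$ has $(q+o(1))np$ neighbors in $L_i$.

If $\lambda=O(1)$, apply Lemma \ref{lem:stab} with $t=\lceil(q+\epsilon)np\rceil$ and $\epsilon/4$ in place of $\epsilon$. Every clique of size at least $t$ then has at least $(q+\epsilon/2)np$ vertices in some $L_i$, and so has no vertex outside $L_i$.

For the second statement, take a vertex $v\notin L_1$ together with its neighbors in $L_1$. This clique lies in no label, because on $\cE$ two labels share $o(np)$ vertices. \qed
\end{proof}

So the hypothesis $mp^2=O(1)$ in \cite{NRS} is needed for the assertion about all cliques of size $\sim np$, though not for the assertion about maximum cliques.

\section{Clique number for $m=n^\alpha$, $\alpha>0$}\label{sec:omega}

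To find cliques that use many labels, we show that the non-neighbors of a new vertex are distributed almost as in $G_{n,q}$, even when the label sets of the earlier vertices are known. A vertex-by-vertex comparison of this kind was used for random geometric graphs in \cite{LMSY22}.

Let $x_1,\dots,x_j$ be independent with law $\mu$, and let $I(y)=\{k\le j:x_k\cap y=\emptyset\}$. For $I\subseteq\{1,\dots,j\}$ put
\[
Z(I)=\mu\{y\in\cT:I(y)=I\},\qquad P(I)=\theta^{|I|}(1-\theta)^{j-|I|}.
\]

\begin{lemma}\label{lem:second}
Let $\lambda=\Omega(1)$ and $\max\{1,j\theta\}\le d\le1/(p\ln^8n)$. Uniformly over $j$ and over $I$ with $||I|-j\theta|\le\sqrt d\,\ln n$,
\[
\E Z(I)\sim P(I),\qquad\mathrm{Var}\,Z(I)=O(dp\ln^2n)\,P(I)^2 .
\]
\end{lemma}
\begin{proof}
Note that $\theta$ is bounded away from $1$ and $|I|=O(d\ln n)$. For $y\in\cT$ let $P_y=\Pr(I(y)=I)=\theta_y^{|I|}(1-\theta_y)^{j-|I|}$. By (\ref{eq:thetax}), $\theta_y=\theta(1+u)$ with $u=O(\sqrt p\ln^2n)$. Hence
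\[
\ln\frac{P_y}{P(I)}=u\,\frac{|I|-j\theta}{1-\theta}+O(u^2d\ln n)=O(1/\ln n),
\]
which gives the first claim.

Let $y,y'\in\cT$ and $z=|y\cap y'|$. A random set misses both with probability $\theta_{y\cup y'}=\theta_y\theta_{y'}(1-p)^{-z}$. It meets both with probability
\[
(1-\theta_y)(1-\theta_{y'})+\theta_{y\cup y'}\big(1-(1-p)^z\big)\le(1-\theta_y)(1-\theta_{y'})\,e^{O(\theta pz)}.
\]
Therefore $\Pr(I(y)=I(y')=I)\le P_yP_{y'}e^{sz}$ for some $s=O(dp\ln n)$ not depending on $y,y'$. For independent $y,y'\sim\mu$ we have $z\sim\mathrm{Bin}(|M|,p^2)$, so
\[
\mathrm{Var}\,Z(I)\le(1+o(1))P(I)^2\,\E(e^{sz}-1)\le(1+o(1))P(I)^2\big(e^{\lambda(e^s-1)}-1\big).
\]
Since $s\lambda=O(dp\ln^2n)=o(1)$, the second claim follows. \qed
\end{proof}

At constant edge density, $G_{n,m,p}$ and $G_{n,q}$ can be told apart when $\alpha<3$ \cite{BBN20}. For our purpose, agreement on most vertices is enough.

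\begin{corollary}\label{cor:couple}
Let $\lambda=\Omega(1)$, and let $N\le n$ satisfy $N\theta\le1/(p\ln^8n)$. Then $G_{N,m,p}$ and $G_{N,q}$ can be coupled so that whp they induce the same graph on a set of $(1-o(1))N$ vertices.
\end{corollary}
\begin{proof}
Take $M=\cM$ and $d=1/(p\ln^8n)$, and let $j<N$. Given $x_1,\dots,x_j$, the total variation distance between the law of $I(x_{j+1})$ and $P$ is at most $\sum_I\max\{P(I)-Z(I),0\}$. By Chebyshev's inequality, the sets $I$ not covered by Lemma \ref{lem:second} have total $P$-measure at most $\ln^{-2}n$. For the others, $\E|Z(I)-P(I)|=o(P(I))$. So the expected distance is $o(1)$, uniformly in $j$.

Build both graphs one vertex at a time. At step $j+1$, given the past, draw $x_{j+1}\sim\mu$ and $I\sim P$ so that $I(x_{j+1})=I$ with the largest possible probability. Let $I$ be the set of earlier non-neighbors of the new vertex in the second graph. Both graphs then have the correct laws, and the expected number of steps with $I(x_{j+1})\ne I$ is $o(N)$. Delete the vertices added at those steps. \qed
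\end{proof}

Let $t_N=2\ln(N\theta)/\ln(1/q)$. We need two facts about Erd\H{o}s--R\'enyi graphs.
\begin{description}
\item[(F1)] If $q=\Omega(1)$ and $N\theta\to\infty$, then whp $\omega(G_{N,q})\sim t_N$, and the vertices of $G_{N,q}$ can be partitioned into $(1+o(1))N/t_N$ cliques.
\item[(F2)] If $q\to0$ and $q\ge n^{-o(1)}$, then whp $\omega(G_{n,q})\sim t_n$.
\end{description}
The first restates the asymptotics of the independence number and chromatic number of $G_{N,\theta}$ \cite{B88,F90,L91}; see \cite[Chapter 7]{JLR}. In the second, the upper bound is the first moment bound. For the lower bound, the number of cliques of size $k=\lfloor(1-\epsilon)t_n\rfloor$ has variance at most $\sum_{j\ge2}(k^2q^{-k/2}/n)^j=o(1)$ times its squared mean.

\begin{theorem}[Clique number]\label{thm:omega}
Let $m=n^\alpha$ with $\alpha>0$, and let $p$ satisfy $\max\{np,mp^2\}\ge n^{-o(1)}$. Let $w$ be the smallest median of $\omega(G_{n,q})$. Then whp
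\[
\omega(G_{n,m,p})\sim\max\{\Delta,w\}.
\]
\end{theorem}

The hypothesis only excludes bounded cliques. If $np$ and $mp^2$ are both at most $n^{-c}$ for a constant $c>0$, then $\omega(G)=O(1)$ whp, by the thresholds for complete subgraphs in \cite{KSS99}.

\begin{proof}
We first dispose of three cases.
\begin{itemize}
\item If $\lambda>3\ln n$, both graphs are whp complete.
\item If $\alpha<2$ and $\lambda\le1$, then $np\ge n^{-o(1)}$, so $\Delta\to\infty$ in probability, and whp $\omega(G)=\Delta$ by Theorem \ref{thm:main}. Also whp $w\le\Delta$: we have $w=O(\ln n)$, and if $np<\ln^{12}n$ then $q\le n^{-\Omega(1)}$ and $w=O(1)$.
\item If $\lambda\le3\ln n$ and $n\theta=O(1)$, then $w=\Omega(n)$ by Tur\'an's theorem, and whp $\omega(G_{n,q})=w+o(n)$ by the vertex exposure martingale. Corollary \ref{cor:couple} with $N=n$ gives $\omega(G)=w+o(n)$, while $\Delta=o(n)$.
\end{itemize}
From now on $n\theta\to\infty$ and $\lambda\ge n^{-o(1)}$, and $\lambda\ge1$ if $\alpha<2$. By (F1) and (F2), $w\sim t_n$. Note that $t_n\to\infty$ and $t_n=o(n)$.

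\emph{Upper bound.} Let $k$ be $np$, $k_0$ or $0$ according as $\alpha<2$, $\alpha=2$ or $\alpha>2$. By Lemma \ref{lem:conc}, whp $\Delta=(1+o(1))k+O(1)$. Fix $\epsilon\in(0,\frac12)$ and put $t=\lceil(1+3\epsilon)\max\{k,t_n\}\rceil$. Whp $(1-\epsilon)t>\Delta$. So there is whp no clique of size $t$, provided that Lemma \ref{lem:stab} or Lemma \ref{lem:small} applies.

Suppose $t\ge\ln^{11}n$. Then $np\le t=o(n)$, and the last condition in (\ref{eq:t}) is clear if $\theta=\Omega(1)$. If $\theta\to0$, it follows from $\theta t\ge(2+\epsilon)\ln(n\theta)$ and $t\ge1/\theta$. Suppose instead that $t<\ln^{11}n$. Then $\alpha\ge2$ and $\theta=\Omega(\ln^{-11}n)$, so $t\ln(1/q)\ge(2+\epsilon)\ln n$ and Lemma \ref{lem:small} applies.

\emph{Lower bound.} As $\omega(G)\ge\Delta$, it is enough to show that whp $\omega(G)\ge(1-o(1))t_n$.

Suppose $\lambda\to0$, so that $\alpha\ge2$ and $np\to0$. We use Poissonization, as in \cite{FSS00}. Generate a Poisson number of labels with mean $m/2$; whp there are at most $m$. The numbers of these labels with $L_i=\{u,v\}$ are independent over pairs $\{u,v\}$, and Poisson with mean $\frac m2p^2(1-p)^{n-2}\sim q/2$. So $G$ can be coupled to contain $G_{n,q'}$ whp, where $q'\sim q/2$, and (F2) applies.

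Suppose $\lambda=\Omega(1)$. If $n\theta\ge p^{-1}\ln^2n$, then $t_n\le2\theta^{-1}\ln n=o(np)$, and $L_1$ is whp large enough. Otherwise let $N=\min\{n,\lfloor1/(\theta p\ln^8n)\rfloor\}$. If $N<n$, then both $N\theta$ and $n\theta$ equal $p^{-1+o(1)}$, so in any case $t_N\sim t_n$. Apply Corollary \ref{cor:couple} to $N$ of the vertices. By (F1), the set on which the two graphs agree is covered by $(1+o(1))N/t_N$ cliques. One of them contains at least $(1-o(1))t_N$ vertices of that set. \qed
\end{proof}

We now show that the bounds on $mp^2$ in Theorem \ref{thm:main} cannot be raised. The assumption $mp^n\to0$ below ensures that whp no label is chosen by all vertices.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $m=n^\alpha$ and $mp^n\to0$, fix $\epsilon>0$, and suppose that one of the following holds:
\begin{description}
\item[A.] $0<\alpha<2$ and $mp^2\ge\lambda^*+\epsilon$;
\item[B.] $\alpha=2$ and $mp^2\ge(\ln n)^{-2+\epsilon}$;
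\item[C.] $\alpha>2$ and $mp^2\ge n^{-o(1)}$.
\end{description}
Then whp $\omega(G_{n,m,p})>\Delta$, and no maximum clique is formed by a single label.
\end{theorem}
\begin{proof}
If $\lambda>3\ln n$, then whp $\omega(G)=n>\Delta$. So let $\lambda\le3\ln n$.

In case C we have $w\to\infty$ and whp $\Delta=O(1)$. In case B with $\lambda=\Omega(1)$, we have $w=\Omega(\ln n)$ and whp $\Delta=o(\ln n)$. In case B with $\lambda\to0$, equation (\ref{eq:z}) with $0<z\le2-\epsilon$ gives $\Delta/w\sim2z/(2+z)\le1-\Omega(1)$ whp. Theorem \ref{thm:omega} settles all of these.

In case A, $np=n^{1-\alpha/2+o(1)}$. By (\ref{eq:D}), $D\le(1-\zeta)\max\{1,\alpha\}\ln n$ for some constant $\zeta\in(0,1)$, and in particular $\theta\to0$.

Let $\alpha\ge1$. Then $\theta\le\theta_1:=(1-\zeta)\alpha\ln n/(np)$, and $\ln(n\theta_1)\sim\frac\alpha2\ln n$. Since $w$ is nonincreasing in $\theta$, (F1) gives
\[
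w\ge(1-o(1))\frac{2\ln(n\theta_1)}{\theta_1}\sim\frac{np}{1-\zeta}.
\]
As $\Delta\sim np$ whp, Theorem \ref{thm:omega} applies again.

Let $\alpha<1$. We show that the largest label is not even a maximal clique. Condition on $L_i$, of size $j$ with $|j-np|\le np/\ln n$. Apply Lemma \ref{lem:second} to the sets $S_v\setminus\{i\}$, $v\in L_i$, with $I=\emptyset$ and $d=\ln n$. By Chebyshev's inequality, with probability $1-O(p\ln^3n)$,
\[
Z(\emptyset)\ge\tfrac12(1-\theta)^j\ge n^{-1+\zeta/2}.
\]
Given these sets, each of the $n-j\ge n/2$ other vertices is adjacent to all of $L_i$ with probability at least $Z(\emptyset)$, independently. Hence the conditional probability that $\cE$ holds and $L_i$ is a maximal clique is $O(n^{-\alpha/3})$. By Lemma \ref{lem:conc}D, whp every label of size $\Delta$ extends to a larger clique. \qed
\end{proof}

\section{Label Reconstruction}\label{sec:rec}

Theorems \ref{thm:main} and \ref{thm:sharp} tell us when the algorithm of \cite{NRS}, which is given the labels and returns the largest $L_i$, finds a maximum clique. One can also ask whether the labels can be read off the graph. This was shown in \cite{NRS} for $\alpha<1$ and $mp^2=O(1)$. A polynomial time algorithm is given in \cite{GRS25} for $np$ much larger than $\sqrt{n\ln n}$ and $q$ bounded away from $1$. If running time is ignored, reconstruction remains possible up to $mp^2=\lambda^*-O(1)$.

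\begin{theorem}\label{thm:rec}
Fix $0<\alpha<2$ and $\epsilon>0$. There is $\zeta>0$ such that the following holds whp if $np\ge\ln^{12}n$ and $np\theta\ge(1+\epsilon)\ln(nm)$. The sets $L_1,\dots,L_m$ are distinct, and they are exactly the cliques $Q$ of size at least $(1-\zeta)np$ that are strictly larger than every other clique sharing at least $np/2$ vertices with $Q$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:rival} with $\beta=1+\alpha+\epsilon$, $\gamma=\alpha+\epsilon/2$ and $K=1$. By a union bound, whp no label has an $\eta$-rival. Inequality (\ref{eq:beta}) holds with the constant $1+\epsilon$, so (\ref{eq:close}) holds whp for a small constant $\zeta\le\min\{\eta/3,1/20\}$. On $\cE$, all labels have size $\sim np$ and any two share $o(np)$ vertices, so they are distinct.

Let $Q$ be a clique of size at least $(1-\zeta)np$, and take $i$ as in (\ref{eq:close}). Since $Q$ is not a rival, either $Q=L_i$ or $|Q|<|L_i|$. In both cases $|Q\setminus L_i|\le|L_i\setminus Q|\le3\zeta np$. So $Q$ shares more than $np/2$ vertices with $L_i$, and fewer than $np/2$ with any other label. If $Q\ne L_i$, then $L_i$ shows that $Q$ fails the stated condition.

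Conversely, suppose that a clique $Q\neq L_j$ has $|Q|\ge|L_j|$ and $|Q\cap L_j|\ge np/2$. By the previous paragraph its label $i$ must be $j$, and then $|Q|<|L_j|$, a contradiction. So every $L_j$ satisfies the condition. \qed
\end{proof}

\section{Conclusions}\label{sec:conc}

We have found the threshold up to which the maximum clique of $G_{n,m,p}$ is formed by a single label. For $\alpha<2$ it is determined to within an additive $o(1)$ in $mp^2$. Just beyond it, the largest label can be extended by an outside vertex if $\alpha<1$, and is overtaken by generic cliques if $\alpha\ge1$. For every $\alpha>0$, the clique number, when it tends to infinity, is asymptotically the larger of $\Delta$ and $\omega(G_{n,q})$.

Three questions remain. The first is the limiting probability of the property inside the window $mp^2=\lambda^*+o(1)$. The second is the exact threshold for label reconstruction, since we do not claim that the constant in Theorem \ref{thm:rec} is optimal. The third is the case $m=n^{o(1)}$, which would be needed, together with a version for label sets of fixed size, to approach the full conjecture of Hamm and Kahn.

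\end{document}
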